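# Direct Solid–Superfluid Transition for Bosons in One Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the ground states of a chain of Josephson junctions with on-site and nearest-neighbour repulsion. For small hopping we prove that the solid at half-integer filling melts directly into a superfluid. Any small non-zero doping $\delta$ destroys the solid order and produces a stiffness of order at least $t\delta^2$ in the thermodynamic limit. In this regime there is therefore no normal intermediate phase of the kind suggested by Monte Carlo simulations. For arbitrary hopping and filling we prove that solid order and superfluidity never coexist.

In one dimension quantum fluctuations are strong enough to put both kinds of Bosonic order, crystalline and superfluid, in doubt. It is natural to ask whether a clean, compressible chain can lose both at zero temperature. Josephson junction chains make the question concrete, since a gate voltage controls the density of Cooper pairs and the Coulomb repulsion reaches beyond a single island.

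Nearest-neighbour repulsion stabilizes a solid at half-integer filling. In two dimensions this solid can border on a supersolid [1]. For the chain, Baltin and Wagenblast [2] reported a different splitting of the transition, with a compressible phase that has neither order. They left its conductivity open. Luttinger liquid theory [3] predicts instead a direct transition of Pokrovsky–Talapov type [4]. Density-matrix renormalization supports a direct transition in the related Bose–Hubbard chain [5], although its authors note that normal phases have not been excluded rigorously. Supersolids were later found numerically in that chain when the neighbour repulsion exceeds half the on-site value [6].

The closest rigorous results known to us treat either the insulator or a weakly interacting liquid. Contour expansions establish commensurate phases at small hopping [7]. Renormalization group methods give a positive Drude weight for weakly perturbed free Fermions, even close to a band edge [8]. They do not cover a doped solid, which is strongly interacting and, apart from its hard-core limit, has no known exact solution.

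Here we prove that the transition is direct at small hopping, for every stable ratio of the two repulsions and with no truncation of the occupation numbers. The main step is a lower bound on the stiffness, uniform in the length of the chain. It comes from slowly varying translations of the world lines of the doped charges. We also exclude a supersolid at every hopping strength.

The quantum-phase model on a ring of even length $L$ is

$$
H=\sum_i\Big[\frac{U_0}{2}n_i^2+U_1n_in_{i+1}-\mu n_i-t\cos(\phi_{i+1}-\phi_i)\Big],\tag{1}
$$

where $n_i\in\mathbb Z$ is conjugate to $\phi_i$. The charging energy is positive definite when $g=U_0-2U_1>0$. The model is periodic in $\mu$, and the map $n\to1-n$ reflects $\mu$ about $\mu_0=U_0/2+U_1$. We write $N=\sum_in_i$ and $Q=2N-L$.

Each sector $N$ has a unique positive ground state $\psi$, with energy $E_N$. Expansion in the hopping gives a stationary probability measure on paths $n(\tau)$. Its density on $0\le\tau\le\beta$ is

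$$
\psi(n(0))\,\psi(n(\beta))\,e^{\beta E_N}\,(t/2)^{\#\text{hops}}\exp\Big(-\int_0^\beta H_C(n(\tau))\,d\tau\Big),\tag{2}
$$

with $H_C$ the diagonal part of $H$.

Superfluidity is measured by the response to a twist $A$ in each cosine. If $J$ is the number of right hops minus the number of left hops, the stiffness is

$$
\rho_0=\frac1L\,\frac{\partial^2E_N}{\partial A^2}\Big|_{A=0}=\lim_{\beta\to\infty}\frac{\operatorname{Var}J}{L\beta}.\tag{3}
$$

Solid order is measured by $G(r)=\langle n_0n_r\rangle-\langle n_0\rangle^2$ and by $S(k)=L^{-1}\sum_re^{ikr}G(r)$.

**Theorem 1.** *There are numerical constants $c_0,c_1>0$ with the following property. Let $0<U_1<U_0/2$ and let $t>0$ be sufficiently small. Then there is a number $\Delta=U_1-O(t)$ such that, for $|\mu-\mu_0|\le\Delta+c_0t$, every sequence of ground states of $H$ with definite $N$, $L\to\infty$ and $Q/L\to\delta$ satisfies:*

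*(a) $\delta=0$ if $|\mu-\mu_0|<\Delta$, and $\delta\ne0$ if $|\mu-\mu_0|>\Delta$.*

*(b) If $\delta=0$, then $\liminf(-1)^rG(r)\ge1/8$ for every $r$, and $\rho_0\to0$.*

*(c) If $\delta\neq0$, then $\liminf\rho_0\ge c_1t\,\delta^2$, and $\max_kS(k)\to0$.*

**Theorem 2.** *Let $0\le U_1<U_0/2$ and $t,D>0$. There is a constant $C$, independent of $L$ and $N$, such that $\rho_0\ge D$ implies*

$$
|G(r)|\le C(\ln r)^{-1/4},\qquad 2\le r\le L/2 .
$$

We prove Theorem 2 first, since it needs no small parameter. A stiffness forces large charge fluctuations, and these in turn decorrelate the density.

*Proof of Theorem 2.* Let $j_x=t\sin(\phi_{x+1}-\phi_x)$. Hats denote Fourier transforms normalized by $L^{-1/2}$, and $\omega_m$ are the excitation energies. Define the measures

$$
\sigma_k=2\sum_{m\ne0}\frac{|\langle m|\hat\jmath_k|\psi\rangle|^2}{\omega_m}\,\delta_{\omega_m},
$$

and for $k=0$ add an atom $\rho_0$ at $\omega=0$. All of them have mass $t\langle\cos(\phi_1-\phi_0)\rangle\le t$. For $k\ne0$ this is the $f$-sum rule, and for $k=0$ it is second-order perturbation theory.

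Put $C_k(s)=\int\cos(\omega s)\,d\sigma_k$. Its $s$-derivative is the spatial Fourier transform of $-i\langle[j_x(s),j_0]\rangle$. In the interaction picture of $H_C$ the hopping is bounded and of finite range, so the Lieb–Robinson bound [9] applies. The Fourier coefficients of $k\mapsto C_k(s)$ are therefore at most $Ce^{v|s|-|x|}$.

Let $x_0=\eta/|k|$ with $\eta$ small. Let $\zeta$ be a smooth function equal to 1 on $[-1,1]$ and supported in $[-2,2]$. The Fourier coefficients of $\zeta(x/x_0)(e^{ikx}-1)$ have absolute sum at most $C\eta$. Since $|C_k|\le t$,

$$
|C_k(s)-C_0(s)|\le C\eta+Ce^{-x_0/2}\qquad\text{for }|s|\le s_0=x_0/2v .
$$

We fix $\eta$ so that this is below $D/2$ for all small $k$. Averaging over $s$ with a triangular weight gives

$$
\frac D2\le\int\Big(\frac{\sin(\omega s_0/2)}{\omega s_0/2}\Big)^2d\sigma_k\le\frac2{s_0}\int\frac{d\sigma_k}\omega .
$$

By the continuity equation, $\langle|\hat n_k|^2\rangle=2\sin^2(k/2)\int d\sigma_k/\omega\ge c|k|$ for small $k\ne0$. Summing over $k$, the charge $N_r=n_1+\dots+n_{r-1}$ obeys

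$$
\operatorname{Var}N_r\ge c\ln r-C .\tag{4}
$$

Now introduce heights by $n_i=\theta_i-\theta_{i-1}$ and $\theta_{i+L}=\theta_i+N$. The interaction becomes

$$
\sum_i\Big[\frac g2(\theta_i-\theta_{i-1})^2+\frac{U_1}2(\theta_{i+1}-\theta_{i-1})^2\Big],
$$

a sum of convex functions of height differences. The hopping kernel $\prod_iI_{\theta_i-\theta_i'}(\tau t)$ is a product of log-concave functions of differences. Every factor in the Trotter formula thus satisfies

$$
p(\theta)p(\theta')\le p(\theta\wedge\theta')\,p(\theta\vee\theta').\tag{5}
$$

This property survives products, sums over variables and limits [10]. It therefore holds for $\psi^2$ and its marginals. We use it in the manner of Sheffield's cluster swapping [11].

For two heights, (5) and invariance under $\theta\to\theta+1$ say that their difference has a log-concave law. Such a law has exponential tails on the scale of its standard deviation, and its largest atom is at most $C/\sqrt{\operatorname{Var}}$. This applies to $N_r$ and to $n_0$. The variance of $n_0$ is bounded, as comparison with a classical trial state shows.

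Let $p_{ab}(s)=\mathbb P(n_0=a,\,n_r=b,\,N_r=s)$. Put $d=|a-a'|+|b-b'|$ and $l=\max(0,a'-a)$. Apply (5) to the values $(-a,0,s,s+b)$ and $(l-a',l,l+s',l+s'+b')$ of $(\theta_{-1},\theta_0,\theta_{r-1},\theta_r)$. This gives

$$
p_{ab}(s)\,p_{a'b'}(s')\le p_{ab'}(s'+l)\,p_{a'b}(s-l)\qquad\text{if }s-s'>2d .
$$

There is a symmetric inequality for $s'-s>2d$. The two maps on pairs $(s,s')$ are injective and have disjoint images. With $P_{ab}=\sum_sp_{ab}(s)$ we obtain

$$
P_{ab}P_{a'b'}-P_{ab'}P_{a'b}\le\sum_{|s-s'|\le2d}p_{ab}(s)\,p_{a'b'}(s').
$$

Insert this into $4G(r)=\sum(a-a')(b-b')(P_{ab}P_{a'b'}-P_{ab'}P_{a'b})$. For two independent copies and any $d_0\ge1$,

$$
|G(r)|\le\mathbb E\big[d^2;\ |N_r-N_r'|\le2d\big]\le\frac{Cd_0^3}{\sqrt{\operatorname{Var}N_r}}+Ce^{-cd_0}.
$$

Together with (4), the choice $d_0=C\ln\ln r$ proves the claim for large $r$. For bounded $r$ it is trivial. ∎

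We turn to Theorem 1. By Theorem 2 it suffices to prove (a) and the lower bounds in (b) and (c). We set $t=1$, so that $U_0$ is large at fixed $U_1/U_0$. By symmetry we take $\mu\ge\mu_0$. With $\nu=\mu-\mu_0-U_1$ and $m_i=n_i+n_{i+1}-1$, and dropping a constant,

$$
H_C=\sum_i\Big(h_i-\frac\nu2m_i\Big),\qquad
h_i=\frac g4\big[n_i(n_i-1)+n_{i+1}(n_{i+1}-1)\big]+\frac{U_1}2m_i(m_i-1).\tag{6}
$$

Note that $\sum_im_i=Q$.

We call a bond *vacuum* if it carries 01 or 10, a *soliton* if it carries 11, and *excited* otherwise. Solitons and excited bonds are *defects*. On excited bonds $h_i\ge cU_0(1+n_i^2+n_{i+1}^2)$, and on the others $h_i=0$. A hop that involves no excited bond moves one soliton by two sites in the direction of the hop. We call such a hop a *step*.

**Lemma 1.** *There is $C_0$, depending only on $U_1/U_0$, such that for $-U_1\le\nu\le-C_0$ and large $L$ the ground state has $Q=0$. For large $U_0$, the bound on $G$ in Theorem 1(b) holds.*

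*Proof.* We use a Peierls argument. The energy $h_i-\nu m_i/2$ of a defect is non-negative at $\nu=0$ and at least $cU_1$ at $\nu=-U_1$. In between it is therefore at least $c|\nu|$.

Consider paths with a fixed configuration of sector $N$ at both ends, alternating if $N=L/2$. Let $Z_N$ be their total weight. Divide space-time into blocks of one bond and duration $\tau_0=|\nu|^{-1/2}$. A block is *wrong* if it contains a defect, if a hop changes one of its sites, or if it lies in the first or last row. Contours are the connected components of the union of the closed wrong blocks.

A contour can be erased by applying $n\to1-n$ in suitable components of its complement. The charge $\sum m_i$ of each contour is conserved. It vanishes unless the contour joins the two end rows, and the weight of a neutral contour is invariant under $n\to1-n$.

Outside the end rows, a wrong block either has a hop on its own or an adjacent bond, or holds a defect throughout. Extract a factor $\tau_0^{1/2}$ from each hop and share it among three blocks. The contents of a union $\Gamma$ of contours then have total weight at most

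$$
(2e^{\sqrt{\tau_0}})^{|\Gamma|}\max(\tau_0^{1/6},e^{-c/\tau_0})^{|\Gamma|}=:\eta^{|\Gamma|},
$$

times a $\beta$-independent factor if $\Gamma$ contains end rows. Here $\eta\to0$ as $|\nu|\to\infty$.

Let $\Gamma$ be the union of all contours with at least $L/4$ blocks. Erasing it and summing over its shapes gives $Z_N\,\mathbb Ee^{|\Gamma|}\le C_{L,\nu}Z_{L/2}\exp(\beta Le^{-L}/\tau_0)$. By Jensen's inequality,

$$
\limsup_{\beta\to\infty}\frac{\mathbb E|\Gamma|}\beta\le E_N-E_{L/2}+\frac{Le^{-L}}{\tau_0}.\tag{7}
$$

If $Q\ne0$, then $|\Gamma|\ge\beta/\tau_0$. Hence $E_N>E_{L/2}$, which is the first claim.

Now take ground states with $Q=o(L)$. The state $\psi$ does not depend on $\mu$, so we may use (7) at $\nu=-U_1$. There $E_N-E_{L/2}\le(\mu-\mu_0)Q/2=o(L)$. On average over its position, a segment of fixed length $r$ thus meets $\Gamma$ with probability $o(1)$. A smaller contour touches or surrounds one of its ends with probability at most $C\eta$. Otherwise both ends fit the same alternating pattern. Also $\langle n_0(n_0-1)\rangle\le2/g+o(1)$, because $E_N\le o(L)$. Hence $(-1)^rG(r)\ge\frac14-C\eta-2/g-o(1)$. ∎

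Part (a) follows. The limiting energy per site is concave in $\nu$, with supergradient $-\delta/2$. Let $|\mu-\mu_0|\le\Delta$ be the interval on which it is constant. Lemma 1 gives $\Delta\ge U_1-C_0$.

For an upper bound, let $p$ be the defect density at $\nu=-U_1$. A hop across bond $i$ changes $m_{i-1}$, so the energy per site is at least $cU_0p-2\sqrt p\ge-C/U_0$. On the other hand, a soliton in the lowest standing wave on $l$ positions has energy $-\nu/2-\cos(\pi/(l+1))$. Let $T$ be a large numerical constant, fixed below. At $\nu=-2+1/(2T)$, solitons in disjoint intervals with $l=\lceil7\sqrt T\rceil$ give a negative energy per site that is independent of $U_0$. Thus $\Delta\le U_1-2+1/(2T)$ for large $U_0$.

We set $c_0=1/(2T)$. It remains to bound the stiffness when $Q\neq0$ and

$$
-C_0\le\nu\le-2+1/T.\tag{8}
$$

From now on $E=E_N$ is the lowest energy among all sectors, so $H-E\ge0$.

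Put $\ell=\lfloor T^{0.53}\rfloor$ and $R=T^{0.1}$. A *box* is a set $I\times[\tau-T,\tau+2T]$, where $I$ is an interval of $100\ell$ bonds. We call it *quiet* if:

(i) it contains no excited bond;

(ii) no piece of a soliton world line inside it has spatial extent $\ell/2$ or more;

(iii) during $[\tau,\tau+T]$ no soliton in the middle half of $I$ comes within $2R$ of another;

(iv) every soliton that lies in the middle fifth of $I$ at time $\tau$ makes at least $T/10$ steps during $[\tau,\tau+T]$.

**Lemma 2.** *Given $\varepsilon>0$, let $T$ and then $U_0$ be large, and assume (8). Then any $q$ mutually non-touching boxes all fail to be quiet with probability at most $\varepsilon^q$. The required $T$ depends only on $\varepsilon$.*

*Proof.* At least $q/4$ of the boxes have the same first failing condition, so we may treat the four conditions separately. In cases (i)–(iii) we bound a sum over paths by a matrix element of a time-ordered product in $\psi$, and this by a product of operator norms.

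(i) For any set $S$ of bonds we claim

$$
H-E\ge\tfrac12\sum_{i\in S}h_i-C|S|.\tag{9}
$$

In an arbitrary state, reset to $n=1$ all sites within distance $r$ of $S$. This removes $h_i$ inside the reset zone and multiplies it by at most a constant on the boundary. The other terms change by at most $C+C\langle h_i\rangle/U_0$ per affected bond. The new energy is at least $E$, so

$$
\langle H\rangle-E\ge\tfrac12\sum_{\rm inside}\langle h_i\rangle-C\sum_{\rm boundary}\langle h_i\rangle-C(r+1)|S| .
$$

A bond is on the boundary for at most one $r$, and is inside for all larger $r$. Averaging with weights $(1-\lambda)\lambda^r$, with $\lambda$ close to 1, gives (9).

Let $P_i$ indicate that bond $i$ is excited. For bonds in the boxes, multiply the path weight by $e^s$ at each change of $P_i$, and by $\exp(s\int P_i\,d\tau)$. A failing box earns at least $e^s$. If $S$ is the set of bonds covered by boxes at a given time, the energy of a normalized state is lowered by at most

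$$
\sum_{i\in S}\big(s\langle P_i\rangle+Ce^{3s}\langle P_i\rangle^{1/2}\big).
$$

Now use $H-E\ge U_0^{-1/2}(H-E)$, Eq. (9) and $h_i\ge cU_0P_i$. The modified Hamiltonian is at least $E-C_s|S|U_0^{-1/2}$. The bound per box is $\exp(-s+C_s\ell TU_0^{-1/2})$, which is small for large $s$ and then large $U_0$. All constants from here on are numerical.

(ii) Each failing box contains a piece of world line that begins and ends with a step and has net displacement at least $\ell/2$. Fix the times, positions and directions of these two steps. Between them we mark the soliton, and forbid hops that would destroy it or take it out of the box.

The Hamiltonian on marked configurations is still at least $E$. Indeed, each hop acts injectively on the marks, so replacing a vector $\Phi$ by $(\sum_{\rm marks}|\Phi|^2)^{1/2}$ does not raise its energy.

Weight the forward and backward steps of a marked soliton by $e^{\pm a}$. This lowers the Hermitian part of the generator by at most $\cosh a-1$ per mark. With $a=\ell/(12T)$, the bound per box is

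$$
CT^2\ell^2e^{-a(\ell/4-2)+3T(\cosh a-1)}\le CT^2\ell^2e^{-cT^{0.06}} .
$$

(iii) Two consecutive solitons come within $2R$, and by (i) and (ii) they stay in the box throughout. As in Ruelle's bounds on correlation functions [12], we remove them. To do so, apply $n\to1-n$ to the sites between them for the duration of the box. The weight of the path factorizes. By (8), the factor of the pair is at most $e^3$ times the probability density of two independent random walks of rate 1.

The walks do not cross. Their transition probability is thus the $2\times2$ determinant of one-particle kernels [13]. For times at least $T$, that kernel is at most $CT^{-1/2}$ and its gradient is at most $CT^{-1}$. So the determinant is at most $CRT^{-3/2}$ when the separation at one end is $O(R)$.

The pair is either close at time $\tau$ or steps into a close configuration later. Summing over the time and place of this event bounds its weight, for fixed end points, by $CT\cdot\ell R\cdot R^2T^{-3}$.

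Summing over the end points inserts an operator $O=\sum_zO_z$ at the bottom of the box and $O^\dagger$ at the top. Here $O_z$ removes a pair at positions $z$ in $I$ with only vacuum in between. Let $d_z$ be the separation of the pair. In any configuration the removable pairs have $\sum d_z\le|I|$. The Cauchy–Schwarz inequality gives

$$
\|O\|^2\le|I|\sum_zd_z^{-1}\le C\ell^2\ln\ell .
$$

The evolution between the insertions is a contraction in every sector. The bound per box is $CR^3\ell^3T^{-2}\ln\ell\le CT^{-0.11}\ln T$.

(iv) Fix the starting point of a soliton that makes $n<T/10$ steps. In the $n+1$ time intervals between its steps, insert any number of excursions, each a right step followed by a left step. By (i)–(iii) this is allowed and does not change $H_C$.

Give each step of the resulting line an extra factor $1/2$. A line with $n'$ steps arises in at most $2^{n'}$ ways, so the total weight produced is at most 1. An interval of length $s$ contributes $\cosh(s/4)\ge e^{s/4}/2$. Each original weight has thus been multiplied by at least $2^{-2n-1}e^{T/4}$. This can be done in all boxes at once, and the bound per box is $C\ell\,4^{T/10}e^{-T/4}$. ∎

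We now describe the path relative to a random moving frame. The description, called the *record*, will leave the motion of the frame uncertain. Since

$$
\operatorname{Var}J\ge\mathbb E\operatorname{Var}(J\mid\text{record}),
$$

this uncertainty bounds the stiffness from below.

Let $\beta=KT$ and $\Lambda=\lfloor L/\ell\rfloor$. The *cells* $v=(j,k)$ form the cylindrical square lattice $\mathbb Z_\Lambda\times\{0,\dots,K\}$. Let $M$ be a large integer. Independently of the path, put independent variables $Y_e$ on the edges, with density proportional to $e^{-w}$, where

$$
w(y)=\frac1{1-y^2/M^2}\quad\text{for }|y|<M,\qquad w(y)=\infty\quad\text{otherwise}.
$$

The function $w$ is convex, and $w''\le10w^3/M^2$.

Let $Y^*$ be a conditionally independent copy of $Y$ with the same circulation around every cycle. Then $Y-Y^*=\nabla f$ for a real field $f$ with $|\nabla f|<2M$. We take its additive constant uniform modulo $L$. Given $Y^*$, the field has density proportional to $e^{-V}$, with

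$$
V(f)=\sum_ew(Y_e^*+\nabla_ef).
$$

Let $X=\lfloor f\rfloor$, and let $\xi_v$ be independent uniform integers in $[0,\ell/10]$. At time $kT$ the cell $v$ has its *anchor* at

$$
a_v=\lfloor jL/\Lambda\rfloor+\xi_v+4X_v\pmod L .
$$

Its *segment* extends from $a_v$ to the next anchor of the row. For large $T$ and $L$, the length of a segment lies between $0.8\ell$ and $1.2\ell$.

In each slab $[kT,(k+1)T]$, a *free line* is a soliton world line that crosses the whole slab, has extent less than $\ell$, makes at least $T/10$ steps, and stays farther than $R$ from all other defects. The remaining defects are *debris*. A cell is *obstructed* if debris visits its segment during its slab, or if it lies in an end row. We make the record in three stages.

First, record $Y^*$, $\xi$ and the debris. Each point of the debris is located relative to the anchor of the segment it visits. For a free line from segment $v$ to segment $v'$, record $v$, $v'$, the end points relative to $a_v$ and $a_{v'}$, and the times of the steps. The two cells are at most two columns apart, so

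$$
b=9M+X_{v'}-X_v\in[0,18M].
$$

Choose $b$ of the right steps uniformly and reverse them. Record the resulting sequence of directions, but not which steps were reversed.

Second, call a cell *safe* if it has no obstructed cell within distance 10 and passes the following test. For every integer field with increments at most $2M+1$ in place of $X$, and every corresponding choice of reversed steps, the lines from this cell must start inside its segment, have extent less than $\ell$, and stay farther than $R$ from the other lines. Safety depends only on the first stage of the record.

If a recorded line has $n_+$ right and $n_-$ left steps, the sum over its possible reversed steps gives the weight $\binom{n_-}b/\binom{n_++b}b$. Let $F_v(X)$ be the product of these weights over the lines from $v$. We have $n_\pm\ge T/25$ and $|n_+-n_-|\le\ell$, and there are at most $C\ell/R$ lines. Hence

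$$
|\ln F_v|\le CM\ell^2/(RT)\le CMT^{-0.04}.\tag{10}
$$

We remove this weak dependence on $X$ by the device of Edwards and Sokal [14]. Each safe cell is kept independently with probability $\min_{X'}F_v(X')/F_v(X)$, where $X'$ runs over the fields of the test. All other cells are *bad*. We record which cells are bad.

Third, record the reversed steps of all lines that start within distance 10 of a bad cell. Let $B$ be the set of cells within distance 20 of a bad cell. Record the fractional part of $f$ on $B$, and the differences of $f$ between neighbours in $B$.

Write $W=f_{(0,K)}-f_{(0,0)}$ for the total displacement of the frame.

**Lemma 3.** *Given the record, $f$ has weight proportional to $e^{-V}$ on the fields with the recorded data on $B$, and $J-2QW$ is determined. For any $M$ and $\varepsilon$, large $T$ and then large $U_0$ ensure*

$$
\mathbb P(S\subset B)\le\varepsilon^{|S|}\tag{11}
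$$

*for every set $S$ of cells farther than 40 from the end rows.*

*Proof.* Take any field with $V<\infty$ and the recorded data on $B$. Take any choice of the unrecorded reversed steps with the corresponding numbers $b$. Place the debris and the lines relative to the new anchors. Restoring one reversed step adds 4 to the displacement of a line, so each line ends at its recorded position and the slabs fit together.

Near a bad cell everything is translated rigidly. Hence debris remains debris, and free lines there remain free. Lines from safe cells remain free by the test. Every defect is displaced by a multiple of 4. Nearby defects are displaced relative to each other by at most $CM<R$, so their order is unchanged and the alternating vacuum fits between them. We obtain a path with the same record, and every path with this record arises in this way.

The hop times and the energy (6) are unchanged, and the two end configurations are merely translated. The weight (2) is therefore the same. For a cell with unrecorded reversed steps, their sum gives $F_v(X)$, which cancels against the probability of keeping the cell. The factors of the other cells depend only on recorded differences. This proves the first claim.

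If $X$ changes by $\delta X$, a line from $v$ to $v'$ changes $J$ by $2(\delta X_{v'}-\delta X_v)$. Each connected piece of debris conserves its charge and moves rigidly. The sum over slabs telescopes to $2Q\,\delta W$.

For (11), condition on $f$. Attach to $v$ the box with $\tau=kT$ and centre $\lfloor jL/\Lambda\rfloor+4X_v$. If all boxes within distance 11 of $v$ are quiet, no cell within distance 10 is obstructed. The changes allowed in the test are at most $CM$. So $v$ is safe unless a soliton lies within $CM$ of the right end of its segment at time $kT$.

Given the path, the last event has probability at most $CM/R$, because $\xi$ is uniform and the solitons are $2R$ apart. By (10), a safe cell is discarded with small probability. Both kinds of random choice are independent for distant cells. Thus each point of $S\subset B$ has one of three unlikely causes within a bounded distance. Select $|S|/C$ distant causes of the same kind and sum over their positions. With Lemma 2 this gives (11). ∎

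Without the recorded fractional parts, a Mermin–Wagner argument would show that $W$ fluctuates. They act as sparse pins which confine the field to a shifted copy of the integers. What we need is a roughening statement of Fröhlich–Spencer type [15]. Our field has bounded gradients and is correlated with the pins, so we give a direct proof. It uses Pfister's pair of opposite deformations [16] and a decomposition of a sparse set into isolated clusters, as in [17].

**Lemma 4.** *There are numerical constants $M$ and $\varepsilon$ such that (11) implies*

$$
\mathbb E\operatorname{Var}(W\mid\text{record})\ge\frac K{10\Lambda}
$$

*whenever $\Lambda$ and $K/\Lambda$ are large.*

*Proof.* We modify $f$ without changing $W$, and we enlarge the record. This can only lower the mean conditional variance.

At every stage there is a set $\mathcal P\subset B$ of *pins* and a family of sets called *holes*. Let $\mathcal G$ be the group of functions that are constant on each hole and on each component of $B$, and are integer on $\mathcal P$. We maintain the following property: given the record, $f$ has density proportional to $e^{-V}$ with respect to Haar measure on a coset of $\mathcal G$. By Lemma 3 this holds initially, with $\mathcal P_0=B$ and no holes.

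Call a function $u$ *smooth* at $f$ if

$$
\partial_y^2V(f+yu)\le C/M^2\qquad\text{for }|y|\le M.\tag{12}
$$

Call a ball or band of size $s$ *typical* if $\sum_ew(Y_e)^3\le Cs^2$ there. The variables $w(Y_e)$ are independent and have all moments, and their law does not depend on $M$. For suitable $C$, the probability of an atypical region thus decays faster than any power of $s$.

In a typical region $1-|Y_e|/M\ge cs^{-2/3}$. For large $s$, a shift of $Y_e$ by $10M/s$ therefore changes $w$ by at most a factor 2. It follows that $u$ is smooth if $|\nabla u|\le10/s$ and $\nabla u$ is supported on unmodified edges of a typical region.

Let $r_{k+1}=r_k^{3/2}$ with $r_0$ large. At level $k$ we have the pins $\mathcal P_k$ and a map $\Pi_k$ of the continuous cylinder. This map is 2-Lipschitz, moves points by at most $r_k$, and is constant on every hole. We start with the identity.

A pin $z$ is *isolated* if no pin lies at a distance in $(3r_k,r_{k+1}]$ from it. The pins within $3r_k$ of it then form a *cluster*. Choose one isolated centre $z$ in each cluster. The centres are more than $r_{k+1}$ apart, and equally far from the end rows, which consist of pins.

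We treat the clusters one at a time. Record the differences of $f$ on the cluster, so that it becomes a hole. Then attempt to unpin it at the scales $s=4r_k,16r_k,\dots$ up to $r_k^{5/4}$, stopping at the first success. The attempt at scale $s$ uses

$$
u(v)=\min\big\{1,\ \big(2-|\Pi_k(v)-z|/s\big)_+\big\}.
$$

This function belongs to $\mathcal G$. It equals 1 on the cluster and 0 on all other pins.

Draw $y$ uniformly from $[0,1)$ without recording it. Replace $f$ by $\tilde f=f+yu$ with probability

$$
e^{V(f)}\min\big\{e^{-V(\tilde f)},\,e^{-V(\tilde f-u)}\big\},\tag{13}
$$

which is at most 1 by convexity. Record the outcome. Record also all differences of the resulting field on the new hole $\{v:|\Pi_k(v)-z|\le3s\}$, which contains every edge with $\nabla u\ne0$.

The map $(f,y)\mapsto\tilde f$ is a bijection onto a coset of $\mathcal G+\mathbb Ru$. After a success, $\tilde f$ has density proportional to $\min\{e^{-V(\tilde f)},e^{-V(\tilde f-u)}\}$ on this coset. This is $e^{-V(\tilde f)}$ times a function of the recorded differences. So our property holds with the cluster removed from the pins. The probability of failure is also a function of the recorded differences, so after a failure the property holds with the pins retained.

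Given the previous record, an attempt is smooth and fails with probability at most $CM^{-1/2}$. To see this, let $V'$ be the derivative of $V$ along $u$ at $f$. If $|V'|\le M^{-1/2}$, then (12) makes (13) at least $1-CM^{-1/2}$. Otherwise one of the two ratios $e^{V(f)-V(f\pm Mu)}$ exceeds $e^{\sqrt M-C}$. Each ratio has conditional mean at most 1, because $Mu\in\mathcal G$, and Markov's inequality applies. A smooth failure is visible in the new record, so these bounds multiply for successive attempts.

After all clusters have been treated, let $\pi_k$ contract the disc of radius $3r_k^{5/4}$ about each centre to a point. It acts radially, and it is the identity outside the discs of radius $r_{k+1}/2$. Its Lipschitz constant is $1+O(r_k^{-1/4})$. For large $r_0$, the maps $\Pi_{k+1}=\pi_k\circ\Pi_k$ have the required properties. Modified edges always lie inside holes, where all later functions $u$ are constant. An attempt is therefore smooth whenever the ball of radius $5s$ about a pin of its cluster is typical.

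We claim that

$$
\mathbb P(S\subset\mathcal P_k)\le r_k^{-10|S|}\tag{14}
$$

if the points of $S$ are more than $3r_k$ apart and more than $2r_k$ from the end rows. For $k=0$ this is (11) with $\varepsilon=r_0^{-10}$.

At level $k+1$, each point of $S$ is either non-isolated in $\mathcal P_k$ or belongs to a cluster whose attempts all failed. A non-isolated point has a partner in one of $Cr_k^3$ positions. These points and their partners together satisfy the hypothesis of (14), so each costs $Cr_k^{3-20}$.

A failed cluster requires either an atypical ball or $c\ln r_k$ smooth failures. For large $r_0$ and then large $M$, each alternative costs at most $r_k^{-400}$. For different points of $S$ the balls are disjoint and the clusters are distinct, so costs of the same kind multiply.

Either nine tenths of the points are non-isolated, or one twentieth fall under one of these two alternatives. Hence

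$$
\mathbb P(S\subset\mathcal P_{k+1})\le2^{|S|}\Big[(Cr_k^{-17})^{0.9|S|}+2r_k^{-20|S|}\Big]\le r_k^{-15|S|},
$$

which proves (14).

Stop at the last level with $r_k\le\Lambda/100$, so that $r_k\ge(\Lambda/100)^{2/3}$. Cut the cylinder into bands of $\Lambda$ rows. By (14), a band away from the ends is typical and free of pins with probability tending to 1 as $\Lambda\to\infty$.

For each band without pins, take the function of time that rises linearly from 0 to 1 across its middle third. Compose it with $\Pi_k$ to get $u_i$. Then $u_i\in\mathcal G$ and $|\nabla u_i|\le6/\Lambda$. The gradients of different $u_i$ have disjoint supports.

Condition further on $f$ modulo $\sum_i\mathbb Zu_i$. The remaining integer coordinates $y_i$ are independent, and $W=\sum_iy_i+\text{const}$. Let $p_i$ be the law of $y_i$. At a value $y$ where $u_i$ is smooth, (12) gives

$$
p_i(y+1)+p_i(y-1)\ge2e^{-C/M^2}p_i(y)\ge p_i(y).
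$$

At most one integer lies at distance less than $1/2$ from the mean. Therefore $\operatorname{Var}y_i$ is at least $1/8$ of the conditional probability that $u_i$ is smooth. Summing over the bands proves the lemma. ∎

We choose $M$ and $\varepsilon$ by Lemma 4, then $T$ by Lemma 3, and finally $U_0$. Only the last choice depends on $U_1/U_0$. Equation (3) now gives, for all large $L$,

$$
\rho_0\ \ge\ \frac{4Q^2}{LKT}\cdot\frac K{10\Lambda}\ \ge\ \frac{2\ell}{5T}\Big(\frac QL\Big)^2 .
$$

This is (c) with $c_1=2\ell/(5T)$, and the proof of Theorem 1 is complete. ∎

The stiffness is the weight of the zero-frequency atom in the conductivity measure $\sigma_0$. The compressible phase next to the solid thus has an infinite d.c. conductivity. At small hopping this answers the question left open in [2], and it agrees with Leggett's arguments against normal Bosonic ground states [18].

We have not estimated how small $t$ must be. Theorem 1 therefore makes no statement about the particular point $t/U_0\approx0.12$, $U_1/U_0=0.4$ simulated in [2], whereas Theorem 2 does apply there. We also do not expect the power $\delta^2$ to be optimal, since the picture of free solitons [4] suggests $\rho_0\propto t|\delta|$.

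To summarize, at small hopping every ground state in and near the half-filled lobe of the quantum-phase chain has exactly one of the two orders. Solid order disappears at the same chemical potential at which superfluidity sets in. The two orders cannot coexist at any hopping strength.
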